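\documentclass[10pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Tt}{\mathcal T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
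\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\pagestyle{plain}

\title{Optimal base cases for the equivariant counts of pointed hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hh_{g,n}$ be the moduli space of smooth hyperelliptic curves of genus $g$ with $n$ marked points. We show that in every characteristic, including $2$, its $\s_n$-equivariant counts of points for all $g$ are given by an explicit formula in counts of genus at most $(n-6)/4$, and that this bound is optimal. This determines the counts for $n\leq 13$ over all finite fields, and for $n \leq 17$ in odd characteristic. The same bound holds for the Galois representations occurring in the individual cohomology groups. In characteristic $0$ we also show that the pure cohomology is of Tate type if and only if $n\leq 4g+5$.
\end{abstract}

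\maketitle

\section{Introduction}
The numbers of points of a moduli space over finite fields determine the Euler characteristic of its $\ell$-adic cohomology as a virtual Galois representation. This article concerns these numbers, taken $\s_n$-equivariantly, for the moduli space $\Hh_{g,n}$ of smooth $n$-pointed hyperelliptic curves of genus $g\geq2$.

Bergstr\"om \cite{Ber} found that they satisfy recurrence relations in the genus, whose base cases are counts of genus less than $(n-3)/2$. From genus $0$ and $1$ he obtained all counts with $n\leq 7$. Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler \cite[Section 3]{BHLR} added one count with $n=8$, the eighth moment of the trace of Frobenius in odd characteristic, using the genus $2$ results of Petersen \cite{Pet}. For arbitrary $n$, the part of the counts that is stable in $g$ is described in \cite{BDPW}.

We show that base cases are needed only up to genus
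$$\gamma(n):=\lfloor (n-6)/4\rfloor,$$
over every finite field (Theorems \ref{thm-main} and \ref{thm-formula}). Thus genus $0$ suffices for $n\leq 9$. Genus $1$ suffices for $n\leq 13$, where the answers involve just four elliptic newforms. Genus $2$ suffices for $n\leq 17$, and in odd characteristic its base cases are known in terms of Siegel modular forms.

The reduction holds before taking Euler characteristics. Over every prime field, each irreducible Galois representation in a cohomology group of $\Hh_{g,n}$ is a Tate twist of one coming from genus at most $\gamma(n)$ (Theorem \ref{thm-coh}). In particular all cohomology is of Tate type for $n\leq9$, also in characteristic $2$. In characteristic $0$ the pure cohomology is of Tate type exactly for $n\leq 4g+5$ (Theorem \ref{thm-pure}). This may be compared with the range $n\leq 2g+6$ in which Canning and Larson \cite{CL} determine the Chow ring.

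The bound $\gamma(n)$ cannot be lowered for any $n\geq10$. We prove this by finding the exact Hodge level of $\Hh_{g,n}$ for $g\geq\gamma(n)$ and $n\neq12,13$ (Theorem \ref{thm-opt}). The threshold $n=4g+6$ is familiar from the work of Schwarz \cite{Sch} and Barros--Mullane \cite{BM} on the Kodaira dimension. We need canonical rather than pluricanonical forms, and we construct them directly.

The method combines the sieve of \cite{Ber}, credited there to Katz and, in even characteristic, to Brock and Granville, with a duality in the genus. In odd characteristic the duality is quadratic reciprocity followed by a functional equation. This is the standard mechanism in the theory of multiple Dirichlet series, see Diaconu--Pa\c{s}ol \cite{DP}, and its cohomological form is close to Terasoma's work \cite{Ter} on intersections of quadrics. In characteristic $2$ the same duality holds for a different reason, namely that the derivative of a polynomial is a square. That fact is used in a similar way for binary Goppa codes \cite{Gop}.

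We do not determine the Betti numbers of $\Hh_{g,n}$, and we do not evaluate the genus $2$ base cases in characteristic $2$. Optimality refers to formulas valid for almost all primes, not to one fixed characteristic.

\section*{Outline}
The sections have the following contents.
\begin{itemize}
\item[$\star_2$] The counts are expressed through averages $a_\lambda|_g$ and $u_g^{\mu,\nu}$ over double covers of $\Pb^1$.
\item[$\star_3$] A sieve relates these to sums $N_e$ over possibly singular covers.
\item[$\star_4$] The sums $N_e$ satisfy a duality, in odd and in even characteristic.
\item[$\star_5$] All counts are reduced to genus at most $\gamma(n)$.
\item[$\star_6$] The base cases of genus at most $2$ give the results for weight up to $17$.
\item[$\star_7$] The reduction is carried out for individual cohomology groups.
\item[$\star_8$] The bound $\gamma(n)$ is shown to be optimal.
\item[$\star_9$] The appendix constructs the holomorphic forms used in Sections 7 and 8.
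\end{itemize}

\section{Equivariant counts}
Let $k$ be a field with $q$ elements, $k_i$ its extension of degree $i$, and $F$ the Frobenius. Let $H_{g,n}$ be the coarse moduli space of $\Hh_{g,n}$. Its equivariant count of points consists of the numbers of fixed points $\abs{H_{g,n}^{F\sigma}}$, for $\sigma\in\s_n$.

\begin{ntn}
For a partition $\lambda=[1^{\lambda_1},2^{\lambda_2},\ldots]$ put $\abs\lambda=\sum i\lambda_i$, and for a sequence $t_1,t_2,\ldots$ put $t_\lambda=\prod t_i^{\lambda_i}$. The letter $P$ denotes a closed point of $\Pb^1_k$, and $\pi_d\in\Q[q]$ is the number of those of degree $d$. A reduced effective divisor has \emph{type} $\lambda$ if it contains $\lambda_d$ points of degree $d$ for each $d$.
\end{ntn}

A \emph{cover} is a separable morphism $C\to\Pb^1$ of degree $2$ with $C$ smooth and projective, taken up to isomorphism over $\Pb^1$. We include the two unramified covers and give them genus $-1$. Put $\chi_C(P)=1,-1,0$ if $P$ is split, inert or ramified, and extend $\chi_C$ multiplicatively to effective divisors. Let $\beta_d(C)$ be the number of branch points of degree $d$, and put
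\begin{equation}\label{eq-ai}
a_i(C):=q^i+1-\abs{C(k_i)}=-\sum_{\deg P\mid i}\deg P\cdot\chi_C(P)^{i/\deg P}.
\end{equation}

\begin{dfn}
For a function $\Phi$ on covers and $g\geq-1$, put
$$\av{\Phi}_g:=\frac1{2(q^3-q)}\sum_{C\text{ of genus }g}\Phi(C).$$
Let $U^{\mu,\nu}(C):=\sum\chi_C(X)\chi_C(Y)^2$, where the sum is over disjoint reduced effective divisors $X$ of type $\mu$ and $Y$ of type $\nu$. Define
$$a_\lambda|_g:=\av{a_\lambda}_g\qquad\text{and}\qquad u_g^{\mu,\nu}:=\av{U^{\mu,\nu}}_g.$$
The pair $(\mu,\nu)$ has \emph{degree} $\abs\mu+\abs\nu$ and \emph{weight} $\abs\mu+2\abs\nu$. The monomial $a_\lambda\beta_\nu$ has weight $\abs\lambda+2\abs\nu$.
\end{dfn}

For $g\geq2$, counting orbits of $\mathrm{PGL}_2(k)$ shows that $\av\Phi_g$ is the sum of $\Phi(C)/\abs{\Aut_k(C)}$ over the hyperelliptic curves of genus $g$, provided $\Phi$ depends only on the curve. So $a_\lambda|_g$ is as in \cite{Ber}, and the $u_g^{\mu,\nu}$ are the numbers $u_g$ of that article up to constant factors. By \cite[Section 2]{Ber}, the equivariant counts with at most $n$ points and the $a_\lambda|_g$ with $\abs\lambda\leq n$ are $\Z[q]$-linear combinations of each other. For instance,
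\begin{equation}\label{eq-count}
\abs{H_{g,n}(k)}=\Bigl\langle\prod_{i=0}^{n-1}(q+1-i-a_1)\Bigr\rangle_g .
\end{equation}
The quadratic twist multiplies $\chi_C(P)$ by $(-1)^{\deg P}$. Hence all averages of odd weight vanish.

\begin{lem}\label{lem-span}
The functions $U^{\mu,\nu}$ of weight at most $n$ and the monomials $a_\lambda\beta_\nu$ of weight at most $n$ are $\Q[q]$-linear combinations of each other, with coefficients independent of $k$. Moreover, $(-a_1)^n-n!\,U^{[1^n],\emptyset}$ is a combination of $U^{\mu,\nu}$ of weight at most $n$ and degree less than $n$.
\end{lem}
\begin{proof}
Give $\sum_{\deg P=d}\chi_C(P)$ weight $d$, and $\sum_{\deg P=d}\chi_C(P)^2=\pi_d-\beta_d$ weight $2d$. By \eqref{eq-ai}, these sums are related to the $a_d$ and $\beta_d$ by a triangular substitution that respects the filtration by weight. Now multiply out a monomial in these sums. The terms in which all points are distinct give a positive multiple of one $U^{\mu,\nu}$. The other terms give functions $U$ of smaller degree and no larger weight. Both claims follow, the first by induction on the degree.
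\end{proof}

\section{Singular covers}
\begin{dfn}
An \emph{order} of degree $e$ is a pair $(C,D)$, where $\varphi:C\to\Pb^1$ is a cover of some genus $g$ and $D$ is an effective divisor on $\Pb^1$ of degree $e-g-1$. Put $\chi_{C,D}(P)=0$ if $P\leq D$, and $\chi_{C,D}(P)=\chi_C(P)$ otherwise.
\end{dfn}
The pair stands for the possibly singular curve $\mathrm{Spec}(\mathcal O+\mathcal O(-D)\varphi_*\mathcal O_C)$. Every generically \'etale flat double cover of $\Pb^1$ has this form for a unique pair.

For disjoint reduced effective divisors $X$ and $Y$, define
\begin{gather*}
S_{X,Y}(z):=\frac12\sum_{C}\chi_C(X)\chi_C(Y)^2z^{g(C)+1},\\
N_e(X,Y):=\frac12\sum_{(C,D)\text{ of degree }e}\chi_{C,D}(X)\prod_{P\leq Y}\bigl(1-\chi_{C,D}(P)^2\bigr),
\end{gather*}
and $N_{X,Y}(z):=\sum_eN_e(X,Y)z^e$. Note that $N_e=0$ for $e<0$. Write $\#Y$ for the number of closed points of $Y$, and put
$$Z_Y(z):=\frac{\prod_{P\leq Y}(1-z^{\deg P})}{(1-z)(1-qz)}.$$

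\begin{lem}\label{lem-sieve} We have
\begin{gather}
Z_{X+Y}\,S_{X,Y}=\sum_{Y'\leq Y}(-1)^{\#Y'}N_{X,Y'},\label{eq-sieve}\\
N_{X,Y}=\sum_{Y'\leq Y}(-1)^{\#Y'}Z_{X+Y'}\,S_{X,Y'}.\label{eq-unsieve}
\end{gather}
\end{lem}
\begin{proof}
The series $Z_{X+Y}$ counts the effective divisors disjoint from $X+Y$. So the left side of \eqref{eq-sieve} is half the sum of $\chi_{C,D}(X)\chi_{C,D}(Y)^2z^e$ over all orders. Writing $\chi^2=1-(1-\chi^2)$ at each point of $Y$ gives the right side. M\"obius inversion gives \eqref{eq-unsieve}.
\end{proof}

\section{A duality in the genus}
In this section $X$ has even degree $m$ and $Y$ has degree $j$. A projective space of negative dimension is empty.

\begin{thm}\label{thm-dual}
If $m>0$ and $e+e'=m/2+j-1$, then over every finite field
$$q^{-e}N_e(X,Y)=q^{-e'}N_{e'}(X,Y).$$
If $m=0$, then
\begin{equation}\label{eq-m0}
N_e(0,Y)=\begin{cases}\abs{\Pb^{2e-j}(k)}&\text{if $q$ is odd,}\\ q^e\,\abs{\Pb^{e-j}(k)}&\text{if $q$ is even.}\end{cases}
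\end{equation}
\end{thm}

\subsection{Odd characteristic}
A nonzero binary form $f$ of degree $2e$ defines the order $y^2=f$, and each order of degree $e$ comes from $(q-1)/2$ forms. Let $\eta$ be the quadratic character of $k$ and let $b$ be a form with divisor $X$. The quadratic character of $k_d$ is $\eta$ composed with the norm, so $\chi_{C,D}(X)=\eta(\Res(b,f))$. Both degrees are even, so $\Res(b,f)=\Res(f,b)$. Hence $\chi_{C,D}(X)=\chi_\Gamma(\dv f)$, where $\Gamma$ is the cover $y^2=b$. It follows that
$$N_e(X,Y)=\sum_{E\geq Y,\ \deg E=2e}\chi_\Gamma(E)=\chi_\Gamma(Y)\,l_{2e-j},$$
where $\sum_il_it^i:=\sum_{E\geq0}\chi_\Gamma(E)t^{\deg E}$. For $m=0$ take $b=1$ to get \eqref{eq-m0}. For $m>0$ this series is the numerator of the zeta function of $\Gamma$, a curve of genus $m/2-1$. Its functional equation says that $l_{m-2-i}=q^{m/2-1-i}l_i$ for all $i\in\Z$. Taking $i=2e-j$ proves Theorem \ref{thm-dual} for odd $q$.

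\subsection{Even characteristic}
Let $L(H)$ be the space of rational functions with poles bounded by the divisor $H$.

\begin{lem}\label{lem-B}
Let $X$ be a reduced divisor of even degree $m>0$ on $\Pb^1$ over a perfect field of characteristic $2$. Let $\omega$ be the differential with simple poles of residue $1$ along $X$ and no other poles. Then $\dv\omega+X=2B$, where $B$ is effective, of degree $m/2-1$ and disjoint from $X$. If $H$ is effective and disjoint from $X$, then the linear form $\phi\mapsto\sum_{x\in X}\phi(x)$, summed over geometric points, vanishes on $L(2H)$ if and only if $H\leq B$.
\end{lem}
\begin{proof}
We have $\omega=b'\,dx/b$, where $b$ is the monic polynomial whose roots are the finite points of $X$. Only even powers of $x$ occur in $b'$, so $b'$ is a square. Hence the effective divisor $\dv\omega+X$ has even multiplicity at each finite point. Its degree $m-2$ is even, so the same holds at infinity. It avoids $X$ because the residues are nonzero.

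By the residue theorem, $\sum_{x\in X}\phi(x)$ is the sum of the residues of $\phi\omega$ along $H$. The polar parts of $\phi\in L(2H)$ can be prescribed freely. So this sum vanishes for all $\phi$ exactly when $\omega$ vanishes on $2H$.
\end{proof}

We recall the Artin--Schreier description of covers, see \cite[Section 3.7]{Sti}. A cover is given by $y^2+y=\phi$, where $\phi\in k(x)$ is unique up to adding functions $l^2+l$. By partial fractions we can choose $\phi$ so that all its pole orders $n_P$ are odd. Then $H_C:=\sum\frac12(n_P+1)P$, summed over the poles, has degree $g+1$, and its support is the branch locus. A cover satisfies $H_C\leq H$ if and only if it is given by some $\phi\in L(2H)$.

Putting $H=H_C+D$, we thus identify the orders of degree $e$ with the pairs consisting of an effective divisor $H$ of degree $e$ and a class in
$$L(2H)/\{l^2+l:l\in L(H)\}.$$
This group has $2q^e$ elements. We have $\chi_{C,D}(P)=0$ exactly when $P\leq H$. If $H$ is disjoint from $X$, then
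$$\chi_{C,D}(X)=(-1)^{\Tr_{k/\mathbb F_2}\sum_{x\in X}\phi(x)}.$$
This is a character of the group, and it is trivial exactly when the $k$-linear form $\sum_{x\in X}\phi(x)$ vanishes. For $m=0$ we get \eqref{eq-m0}. For $m>0$, Lemma \ref{lem-B} gives
$$N_e(X,Y)=q^e\,\abs{\{H:Y\leq H\leq B,\ \deg H=e\}}.$$
The involution $H\mapsto B+Y-H$ exchanges the degrees $e$ and $e'$. This completes the proof of Theorem \ref{thm-dual}.

\section{Reduction to low genus}
\begin{thm}\label{thm-main}
Let $g\geq-1$ and let $(\mu,\nu)$ have weight at most $n$.
\begin{itemize}
\item[(1)] If $\mu\neq\emptyset$, then $u_g^{\mu,\nu}$ is a $\Q[q]$-linear combination of the $u_h^{\mu,\nu'}$ with $h\leq\gamma(n)$ and $\nu'_d\leq\nu_d$ for all $d$. The coefficients are the same for all finite fields.
\item[(2)] If $\mu=\emptyset$, then $u_g^{\mu,\nu}$ is given by one rational function of $q$ for odd $q$ and by one for even $q$.
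\end{itemize}
Hence the $u_h^{\mu,\nu}$ of weight at most $n$ and genus $h\leq\gamma(n)$ determine, for every $g$, all $a_\lambda|_g$ with $\abs\lambda\leq n$ and the $\s_n$-equivariant count of $\Hh_{g,n}$.
\end{thm}
\begin{proof}
We may assume that $\abs\mu$ is even. By \eqref{eq-sieve}, each coefficient of $S_{X,Y}$ is a $\Z[q]$-linear combination of numbers $N_e(X,Y')$ with $Y'\leq Y$. For $X=0$, equation \eqref{eq-m0} gives (2). For $X\neq0$, Theorem \ref{thm-dual} lets us replace $e$ by $\min(e,e')$, which is at most $(n-2)/4$ and hence at most $\gamma(n)+1$. By \eqref{eq-unsieve}, such an $N_e(X,Y')$ is a combination of coefficients of the $S_{X,Y''}$, for $Y''\leq Y'$, that belong to genus at most $\gamma(n)$.

All multipliers depend only on the types of the divisors. Now sum over $X$ and $Y$. A given pair $(X,Y'')$, with $Y''$ of type $\nu'$, occurs for $\prod_d\binom{\pi_d-\mu_d-\nu'_d}{\nu_d-\nu'_d}$ divisors $Y$, and this is a polynomial in $q$. This proves (1). The last claim follows from Lemma \ref{lem-span}.
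\end{proof}

The reduction can be written as one formula. Let $t_i$ be a variable of degree $i$, put $\phi_d(x):=\exp(d\sum_{i\geq1}t_{di}x^i)$, and define $s_d$ and $c_d$ by $\phi_d(\pm1)=1\pm s_d+c_d$. Put
$$\sigma_d:=\frac{s_d}{1-z^d+c_d},\qquad\rho_d:=\frac{-c_d}{1-z^d+c_d}.$$
The lowest degree in the $t_i$ of $\sigma_\mu\rho_\nu$ is the weight of $(\mu,\nu)$. Let $N_e^{\mu,\nu}$ be the sum of $N_e(X,Y)$ over disjoint $X$ and $Y$ of types $\mu$ and $\nu$. It involves only covers of genus less than $e$.

\begin{thm}\label{thm-formula} Over every finite field,
\begin{multline*}
\sum_{g\geq-1}\sum_\lambda a_\lambda|_g\,z^{g+1}\prod_i\frac{(-t_i)^{\lambda_i}}{\lambda_i!}\\
=\frac{(1-z)(1-qz)}{q^3-q}\prod_{d\geq1}\Bigl(1+\frac{c_d}{1-z^d}\Bigr)^{\pi_d}\sum_{\mu,\nu:\ \abs\mu\text{ even}}\sigma_\mu\rho_\nu\,N^{\mu,\nu}(z).
\end{multline*}
Here $N^{\emptyset,\nu}(z)=\sum_eN_e^{\emptyset,\nu}z^e$ is given by \eqref{eq-m0}. For $\mu\neq\emptyset$ and weight $w$,
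$$N^{\mu,\nu}(z)=\sum_{0\leq e\leq(w-2)/4}N_e^{\mu,\nu}\bigl(z^e+q^{w/2-1-2e}z^{w/2-1-e}\bigr),$$
where a term with $e=(w-2)/4$ is to be halved.
\end{thm}
\begin{proof}
By \eqref{eq-ai}, and writing $d=\deg P$,
$$\exp\Bigl(-\sum t_ia_i(C)\Bigr)=\prod_P\bigl(1+s_d\chi_C(P)+c_d\chi_C(P)^2\bigr).$$
Expand the product, sum over $C$ and apply \eqref{eq-sieve}. For fixed $X$ and $Y'$, the sum over $Y\geq Y'$ contributes the factor $1+c_d/(1-z^d)$ for each $P$ outside $X+Y'$. This gives the first formula with $N^{\mu,\nu}(z)=\sum_eN_e^{\mu,\nu}z^e$. The second is Theorem \ref{thm-dual}.
\end{proof}

\begin{exa}
Put $u_g=6u_g^{[6],\emptyset}$. Then
$$\sum_gu_gz^{g+1}=\frac{(1-z)(1-qz)}{1-z^6}(A_0+A_1z+q^2A_0z^2).$$
The values $u_{-1}=q^3+q-1$ and $u_0=-q^2$ determine $A_0$ and $A_1$, and give $u_1=1-q^4$. In \cite[Section 7.3]{Ber} the same value is obtained from a count of elliptic curves.
\end{exa}

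\section{Results for weight up to $17$}
By Theorem \ref{thm-main} and Lemma \ref{lem-span}, it remains to find the averages $\av{a_\lambda\beta_\nu}_h$ for $h\leq\gamma(n)$.

\subsection{Weight at most $9$}\label{sec-nine}
The two covers of genus $-1$ have $\beta_i=0$ and $a_i=-(\pm1)^i(q^i+1)$. In genus $0$ all $a_i$ vanish. For odd $q$, there are two covers of genus $0$ for each reduced branch divisor of degree $2$. For even $q$ there are $2(q^2-1)$ covers of genus $0$, each with a single branch point.

So for $\abs\lambda\leq9$ and $g\geq2$, Theorem \ref{thm-formula} gives $a_\lambda|_g$ as a rational function of $q$, for each parity of $q$. It takes integer values at infinitely many integers, so it is a polynomial.

\begin{exa}
Let $\delta_n(g)$ be the polynomial $a_{[1^n]}|_g$ for even $q$ minus the one for odd $q$. The covers of genus $0$ contribute to $\sum N_1^{[1^m],[1^j]}\sigma_1^m\rho_1^j$ the amount
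$$(q^2-1)(1+\rho_1)(1-\sigma_1^2)^{q/2}$$
for even $q$, and for odd $q$ the amount
$$\tbinom{q+1}2(1+\rho_1)^2(1-\sigma_1^2)^{(q-1)/2}+\tbinom q2(1-\sigma_1^2)^{(q+1)/2}.$$
Apart from \eqref{eq-m0}, this is the only dependence on the parity in weight at most $9$. Expanding Theorem \ref{thm-formula} in $t_1$ gives $\sum_g\delta_6(g)z^{g-3}=15(1-qz)/(1-z)^5$, in agreement with \cite[Section 10]{Ber}, and
$$\sum_g\delta_8(g)z^{g-3}=\frac{105(1-qz)\bigl(6q+2-(4q^2-5q-8)z+(q^2-2q+2)z^2\bigr)}{(1-z)^7}.$$
This extends the eighth moment of \cite{BHLR} to characteristic $2$.
\end{exa}

\subsection{Weight at most $13$}
For $q$ prime to $M$, let $\tau_{M,i}$ be the sum of the traces of $F$ on the Galois representations of the newforms of weight $i$ for $\Gamma_0(M)$. In weight $2$ we use the conventions $\tau_{1,2}=-q-1$, $\tau_{2,2}=q+1$ and $\tau_{4,2}=0$. For a curve of genus $1$ let $T_m$ be the trace of $F$ on $\Sym^mH^1$. Then $a_\lambda$ is a $\Z[q]$-linear combination of the $T_m$ with $m\leq\abs\lambda$ and $m\equiv\abs\lambda$ modulo $2$.

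\begin{lem}\label{lem-g1}
Let $m$ be even and let $\theta$ be a polynomial in the $\beta_d$.
\begin{itemize}
\item[(1)] For odd $q$, view $\theta$ as a class function on $\s_4$, with $\beta_d$ the number of $d$-cycles. Let $\theta_1,\theta_2,\theta_3$ be the coefficients in $\theta$ of the trivial, the $2$-dimensional and the sign character. Then
$$\av{T_m\theta}_1=-(\theta_1+\theta_2)(1+\tau_{1,m+2})-\theta_2\tau_{2,m+2}-\theta_3\tau_{4,m+2}.$$
\item[(2)] For even $q$, let $\theta_o$ be the mean of the values of $\theta$ on branch loci of types $[1^2]$ and $[2]$, and $\theta_s$ its value on type $[1]$. Let $E_0$ be the curve $y^2+y=x^3$. Then
$$\av{T_m\theta}_1=-\theta_o(1+\tau_{1,m+2})+(\theta_s-\theta_o)\Tr\bigl(F,(\Sym^mH^1(E_0))^{\Aut_{\bar k}(E_0)}\bigr).$$
\end{itemize}
\end{lem}
\begin{proof}
A cover of genus $1$ is given by an elliptic curve $(E,O)$ and a linear system $\abs{O+Q}$ with $Q\in E(k)$. The underlying curve has automorphism group $E(k)\rtimes\Aut_k(E)$. So $\av{\cdot}_1$ is the sum over $E$, weighted by $1/\abs{\Aut_k(E)}$, of the mean over $Q$.

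The ramification points are the solutions of $2R=Q$. They form a torsor under $E[2](\bar k)$, on which Frobenius acts by an affine map $x\mapsto Fx+t$. By Lang's theorem, $Q\mapsto t$ is a surjective homomorphism onto $E[2](\bar k)/(F-1)$. Averaging over $Q$ is therefore the same as averaging over $t$.

For odd $q$, this removes from $\theta$ the characters that do not factor through $\s_3=\mathrm{GL}_2(\mathbb F_2)$. For $m>0$, the cohomology $H^1_c$ of $\Sym^mH^1$ on the modular curve of full level $2$ consists of the permutation representation on the three cusps and of the cusp forms \cite{Del1}. Among these, a newform of level $1$ occurs with the trivial and with the $2$-dimensional representation of $\s_3$, one of level $2$ with the $2$-dimensional one, and one of level $4$ with the sign, see \cite{BFG} and \cite[Section 3]{BC}. This gives (1) for $m>0$. The case $m=0$ is the count of $\Pb^1$ minus the three cusps.

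For even $q$, the mean of $\theta$ is $\theta_o$ if $E$ is ordinary and $\theta_s$ if $E$ is supersingular. The weighted sum of $T_m$ over all $E$ is $-1-\tau_{1,m+2}$ by \cite{Del1}. The supersingular curves are the twists of $E_0$, and the sum over them is the trace on the invariants.
\end{proof}

\begin{thm}\label{thm-13}
Let $g\geq2$ and $\abs\lambda\leq13$. Then $a_\lambda|_g$ is given explicitly by Theorem \ref{thm-formula} and Lemma \ref{lem-g1}. It is a $\Q[q]$-linear combination of
\begin{itemize}
\item[$\star$] $1$, $\tau_{1,12}$, $\tau_{2,8}$, $\tau_{2,10}$ and $\tau_{4,6}$ for odd $q$;
\item[$\star$] $1$, $\tau_{1,12}$ and $(-1)^r$ for $q=2^r$.
\end{itemize}
\end{thm}
\begin{proof}
In genus $1$ we need $\av{T_m\beta_\nu}_1$ for $m+2\abs\nu\leq12$. The function $\beta_d$ is a combination of Adams operations of degree at most $d$ applied to the permutation representation $\Q^4$. So $\beta_\nu$ involves only constituents of $(\Q^4)^{\otimes\abs\nu}$. Hence $\theta_2\neq0$ requires $\abs\nu\geq2$, and $\theta_3\neq0$ requires $\abs\nu\geq3$. This leaves newforms of weight at most $14$, $10$ and $8$ in levels $1$, $2$ and $4$ respectively, and these are the four listed.

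Over $\mathbb F_2$, the square of Frobenius acts on $H^1(E_0)$ as $-2$. So Frobenius has eigenvalues $\pm2^{m/2}$ on $\Sym^mH^1(E_0)$, which gives the second list. In both cases the coefficient of $1$ is a rational function whose values have bounded denominators at infinitely many integers, and hence a polynomial.
\end{proof}

\begin{exa}\label{exa-ten}
Work modulo rational functions of $q$. In weight at most $10$, only the covers of genus $1$ contribute to Theorem \ref{thm-formula}, through the self-dual term $e=2$, $w=10$. So we need the coefficient of $t^{10}/10!$ in
$$(1-z)(1-qz)z^2\Bigl\langle\prod_{\deg P=1}\frac{\exp(t\chi_C(P))-z}{1-z}\Bigr\rangle_1.$$
The logarithm of the product is $-ta_1/(1-z)+zt^2\beta_1/(2(1-z)^2)$ plus terms whose weight is less than their degree in $t$. Lemma \ref{lem-g1} now gives
$$\sum_ga_{[1^{10}]}|_g\,z^{g-1}\equiv-\frac{1-qz}{(1-z)^9}\bigl(\tau_{1,12}+630z^2\tau_{2,8}+3150z^3\tau_{4,6}\bigr).$$
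For $q=2^r$ this holds with $\tau_{2,8}=(-8)^r$ and $\tau_{4,6}=0$. Indeed, $\Aut_{\bar k}(E_0)$ is binary tetrahedral, with no invariants for $m=2,4$ and one for $m=6$, and $T_6=-8$ for all supersingular curves over $\mathbb F_2$.

By \eqref{eq-count}, it follows that for every $g\geq2$ and in every characteristic the cohomology of $\Hh_{g,10}$ has Frobenius eigenvalues of absolute value $q^{11/2}$.
\end{exa}

\subsection{Weight at most $17$}
Let $q$ be odd, let $\mathcal M_2[2]$ be the moduli space of curves of genus $2$ with ordered Weierstrass points, and let $\V_{a,b}$ be the irreducible symplectic local systems on it. In genus $2$, the monomial $\beta_\nu$ is a class function on $\s_6$, and $a_\lambda$ is a $\Z[q]$-linear combination of the traces on the $\V_{a,b}$ with $a+b\leq\abs\lambda$. Since $\gamma(17)=2$ we obtain the following.

\begin{thm}
For odd $q$, $g\geq2$ and $\abs\lambda\leq17$, the number $a_\lambda|_g$ is an explicit $\Q[q]$-linear combination of $1$, the $\tau_{M,i}$ with $M\mid4$, and the traces of $F$ on the $\s_6$-isotypic parts of the Euler characteristics $e_c(\mathcal M_2[2],\V_{a,b})$ with $a+b\leq16$.
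\end{thm}

These Euler characteristics are known. The space $\mathcal M_2[2]$ is the complement of the products of elliptic curves in the moduli space $\mathcal A_2[2]$ of principally polarized abelian surfaces with level $2$ structure. A formula for the isotypic parts of $e_c(\mathcal A_2[2],\V_{a,b})$ in terms of elliptic and Siegel modular forms was conjectured in \cite{BFG} and proved by R\"osner \cite{Ros}, see also \cite{BC}.

\section{Cohomological results}\label{sec-coh}
We now work over a prime field $K$. Cohomology is $\ell$-adic cohomology over $\bar K$, and a \emph{constituent} is an irreducible Galois subquotient. A representation is of \emph{Tate type} if all its constituents are Tate twists of $\Ql$.

\subsection{Constituents of the cohomology}
Let $Q_e$ be the variety of pairs $(f_1,f_2)$ of binary forms of degrees $e$ and $2e$ such that $\Delta:=f_1^2+4f_2$ is not the zero form. The curves $y^2+f_1y=f_2$ are the orders of degree $e$. Let $Q_e^\circ$ be the open subset of smooth curves. For $g\geq2$ we have $\Hh_g=[Q^\circ_{g+1}/G]$, where the group $G$ of coordinate changes is an iterated extension of $\mathrm{PGL}_2$, $\Gm$ and copies of $\Ga$, compare \cite[Section 8]{Ber}. Let $\Ll$ be the sheaf on $Q_e\times\Pb^1$ that is the anti-invariant part of the direct image of $\Ql$ from the curve. It has rank one away from the zeros of $\Delta$ and vanishes on them.

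\begin{dfn}
Let $m$ be even, and let $\Tt$ be the space of distinct points $x_1,\ldots,x_m$, $x'_1,\ldots,x'_j$ of $\Pb^1$. In $Q_e\times\Tt$, let $\Nn_e^{m,j}$ be the locus where $\Delta(x'_i)=0$ for all $i$, and $\hat\Uu_e^{m,j}$ the locus where $\Delta(x_i')\neq0$ for all $i$. Let $\Uu_e^{m,j}$ be the part of $\hat\Uu_e^{m,j}$ over $Q_e^\circ$. All three carry the sheaf $\Ff:=\bigotimes_{i=1}^mx_i^*\Ll$.
\end{dfn}

By the trace formula, $u_h^{\mu,\nu}$ is a constant multiple of the trace of $F\sigma$ on the Euler characteristic of $\Ff$ on $[\Uu_{h+1}^{m,j}/G]$, where $\sigma\in\s_m\times\s_j$ has cycle type $(\mu,\nu)$.

\begin{thm}\label{thm-coh}
Let $g\geq2$ and let $K$ be any prime field. Every constituent of $H^*_c(\Hh_{g,n})$ is a Tate twist of $\Ql$, or of a constituent of $H_c^*(\Uu_{h+1}^{m,j},\Ff)$ with $1\leq h\leq\gamma(n)$ and $m+2j\leq n$. In particular, all cohomology of $\Hh_{g,n}$ is of Tate type for $n\leq9$.
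\end{thm}

By Example \ref{exa-ten}, the last statement fails for $n=10$, for every $g$ and $K$.

Call a space with a sheaf \emph{good} if all constituents of its compactly supported cohomology are of the kind allowed in the theorem. We use three principles, in which sheaves are pulled back.
\begin{itemize}
\item[(a)] If $Z'\subset Z$ is closed and two of $Z$, $Z'$, $Z\setminus Z'$ are good, then so is the third.
\item[(b)] If $Z$ is good, then so are $Z\times\Pb^1$, any vector bundle over $Z$, and the complement of its zero section.
\item[(c)] Let $Z'\to Z$ be proper and bijective on geometric points, or a torsor under an iterated extension $G'$ of groups $\Ga$, $\Gm$, $\mathrm{PGL}_2$. Then $Z'$ is good if and only if $Z$ is.
\end{itemize}
Only the descent along a torsor needs comment. Use the Leray spectral sequence $H^a_c(Z)\otimes H^b_c(G')\Rightarrow H_c^{a+b}(Z')$. If $a$ is maximal such that $H^a_c(Z)$ has a forbidden constituent, then this constituent survives in the top row.

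\begin{lem}\label{lem-cohsieve}
Fix $m$, $J$ and $E$. The $\Uu_e^{m,j}$ with $j\leq J$ and $e\leq E$ are all good if and only if the $\Nn_e^{m,j}$ in the same range are all good.
\end{lem}
\begin{proof}
We first compare $\Uu$ with $\hat\Uu$. For $1\leq c\leq e$, consider the tuples $(f_1,f_2,\delta,l)$, where $(f_1,f_2)\in Q_e$, $\delta\neq0$ is a form of degree $c$, $l$ is a form of degree $e$, and
$$\delta\mid f_1+2l,\qquad\delta^2\mid f_2-f_1l-l^2.$$
The two quotients form a point of $Q_{e-c}$, namely the equation of $(y-l)/\delta$. This point, $\delta$ and $l$ can be chosen freely. Let $Z_c$ be the space of such tuples with $\delta$ taken up to scalars and $l$ modulo $\delta$. The space of tuples is a torsor over $Z_c$ as in (c).

The map $Z_c\to Q_e$ is proper, by the valuative criterion. Indeed, let $f_1,f_2$ be integral over a discrete valuation ring with uniformizer $\varpi$. Take $\delta$ primitive, and $l$ in the span of an integral complement to the multiples of $\delta$. Suppose that $\varpi^il$ is primitive for some $i>0$. Multiply the second condition by $\varpi^{2i}$ and reduce modulo $\varpi$. We find that the reduction of $\delta$ divides that of $\varpi^il$, which contradicts the choice of $l$. So $l$ is integral.

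The geometric points of $Z_c$ over an order $(C,D)$ correspond to its partial normalizations $(C,D-D')$, where $D'=\dv\delta\leq D$ has degree $c$. Here $l$ is unique modulo $\delta$, because if $(y-l)/\delta$ and $(y-l')/\delta$ are both integral then so is $(l-l')/\delta$. Hence the locus $\deg D\geq c$ is closed in $Q_e$, and $Z_c\to Q_e$ is bijective over the stratum $\deg D=c$.

By (c), the corresponding stratum of $\hat\Uu_e^{m,j}$ is good if the following space is: that of points of $\Uu_{e-c}^{m,j}$ together with a form $\delta\neq0$ that vanishes at no marked point. The forms vanishing on a given subset of the marked points make up a vector bundle. So by (a) and (b) this space is good when $\Uu_{e-c}^{m,j}$ is. By induction on $e$, the $\Uu_e^{m,j}$ with $e\leq E$ are all good if and only if the $\hat\Uu_e^{m,j}$ are.

To compare $\hat\Uu$ with $\Nn$, fix $e$. Let $Z(a,b)$ be the space where $a$ of the points $x_i'$ are required to be zeros of $\Delta$ and $b$ further ones are required not to be. Then $Z(a+1,b)$ and $Z(a,b+1)$ together form the complement of $m+a+b$ disjoint sections in $Z(a,b)\times\Pb^1$. So if $Z(a,b)$ is good, then one of these two is good if and only if the other is. Induction on $a+b$ finishes the proof.
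\end{proof}

\begin{lem}\label{lem-cohdual}
Each $\Nn_e^{0,j}$ is good. If $m>0$ and $e+e'=m/2+j-1$, then $\Nn_e^{m,j}$ is good if and only if $\Nn_{e'}^{m,j}$ is, where a space of negative index is empty.
\end{lem}
\begin{proof}
If $m=0$, then $\Delta$, or $f_1$ in characteristic $2$, ranges over the nonzero vectors of a vector bundle on $\Tt$, and the other coordinates are free. The space $\Tt$ is good by (a) and (b), so the first claim follows. Now let $m>0$.

Suppose that the characteristic is not $2$, and use $(f_1,\Delta)$ as coordinates. Pass to the torus torsor $\Tt'\to\Tt$ of vectors $v_i,v_i'$ that represent the points. Then $\Delta=\Delta_0\Delta_1$, where $\Delta_0=\prod\det(v'_i,\cdot)$ and $\Delta_1$ is any nonzero form of degree $d=2e-j$. Writing $\Kk$ for the quadratic Kummer sheaf of a function, extended by zero, we have
$$\Ff=\Kk\Bigl(\prod_i\Delta_0(v_i)\Bigr)\otimes\Kk\Bigl(\prod_i\Delta_1(v_i)\Bigr).$$
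The first factor is a sheaf $\mathcal G$ on $\Tt'$ that does not depend on $e$. Since $m$ is even, the second factor descends to $\Tt'\times\Sym^d\Pb^1$. Its pullback to $\Tt'\times(\Pb^1)^d$ is, $\s_d$-equivariantly, $\Kk(b)^{\boxtimes d}$, where $b=\prod\det(\cdot,v_i)$.

By the K\"unneth formula, its direct image on $\Tt'$ is $\wedge^d\mathbb W[-d]$, where $\mathbb W$ is the local system of the first cohomology of the curves $y^2=b$. So $\Nn_e^{m,j}$ is good if and only if $(\Tt',\mathcal G\otimes\wedge^d\mathbb W)$ is. Since $\mathbb W$ is symplectic of rank $m-2$, the sheaf $\wedge^{m-2-d}\mathbb W$ is a Tate twist of $\wedge^d\mathbb W$. Finally $m-2-d=2e'-j$.

In characteristic $2$, the sheaf $\Ff$ is the Artin--Schreier sheaf of $\sum_if_2(x_i)/f_1(x_i)^2$, extended by zero. This function is linear in $f_2$. So a fibre of the map forgetting $f_2$ has no cohomology unless the linear form vanishes, and where it vanishes $\Ff$ is constant. Put $X=\sum x_i$, $Y=\sum x'_i$ and $H=\dv f_1$. By Lemma \ref{lem-B} and (c), $\Nn_e^{m,j}$ is good if and only if the locus $Y\leq H\leq B$ in $\Tt\times\Pb^e$ is. Consider the closed subset of $\Tt\times\Pb^{e-j}\times\Pb^{e'-j}$ defined by
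$$2(Y+H_1+H_2)=\dv\omega+X.$$
It maps properly and bijectively onto this locus by $H=Y+H_1$, and onto the corresponding locus for $e'$ by $H=Y+H_2$. Now apply (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coh}]
By the two lemmas, all $\Uu_e^{0,j}$ are good. So are the $\Uu_0^{m,j}$, since $Q_0\cong\Ab^1\times\Gm$ and $\Ff$ is then constant. For $e=1$ and $m>0$, let $x_m$ range over all of $\Pb^1$. The enlarged space has no cohomology, because the curves have genus $0$. The added locus contributes copies of $\Uu_1^{m-2,j+1}$ and $\Uu_1^{m,j-1}$. By induction on $m+j$, all $\Uu_1^{m,j}$ are good.

Now let $m+2j\leq n$. The $\Uu_e^{m,j}$ with $e\leq\gamma(n)+1$ are good, by the above and by definition. By Lemma \ref{lem-cohsieve} so are the $\Nn_e^{m,j}$ in this range. By Lemma \ref{lem-cohdual} the $\Nn_e^{m,j}$ are good for all $e$, and then so are the $\Uu_e^{m,j}$.

For even $i\leq n$, stratify $Q_{g+1}^\circ\times(\Pb^1)^i$ according to which points coincide. Take a stratum with $m$ blocks of odd size and $j$ blocks of even size. Then $m+2j\leq i$, and $\Ll^{\boxtimes i}$ restricts to the extension by zero of $\Ff$ from $\Uu_{g+1}^{m,j}$. So $\Ll^{\boxtimes i}$ is good. Its direct image is $\V^{\otimes i}[-i]$, where $\V$ is the first cohomology of the universal curve. Hence $(\Hh_g,\V^{\otimes i})$ is good by (c). For odd $i$ it has no cohomology, because of the hyperelliptic involution. By the Leray spectral sequence, the fibre powers of the universal curve up to the $n$th are good. Removing the diagonals, we conclude by (a) and induction that $\Hh_{g,n}$ is good.
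\end{proof}

\subsection{The pure cohomology}
Let $K=\Q$. For a sheaf of weight $0$, the group $H^i_c$ has weights at most $i$ by \cite{Del2}. Let $PH$ be the sum over $i$ of the weight $i$ quotients of the groups $H^i_c$. If $Z'$ is open in $Z$, then
\begin{equation}\label{eq-PH}
0\to PH(Z')\to PH(Z)\to PH(Z\setminus Z')
\end{equation}
is exact.

\begin{thm}\label{thm-pure}
For $g\geq2$, $PH(\Hh_{g,n})$ is of Tate type if and only if $n\leq4g+5$.
\end{thm}
\begin{proof}
If $n\geq4g+6$, pull back the holomorphic form that Theorem \ref{thm-forms} gives for $4g+6$ points. This gives a nonzero class of type $(6g+5,0)$ on a smooth compactification of $\Hh_{g,n}$. Such a class stays nonzero on every dense open subset. By Poincar\'e duality, $PH(\Hh_{g,n})$ is not of Tate type.

Let $n\leq4g+5$ and $d=2g+2$. By \eqref{eq-PH} and the stratification in the previous proof, it is enough to treat the $[\Uu_{g+1}^{m,j}/G]$ with $m\leq 2d$. For $m=0$, that proof shows that all cohomology is of Tate type. For $m>0$ we claim that $PH$ vanishes.

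It suffices to show this for $\Uu_{g+1}^{m,j}$ itself. Indeed, $H^b_c(G)$ has weights less than $b$ below the top degree, so a nonzero part of $PH$ of maximal degree survives in the spectral sequence used for (c). By \eqref{eq-PH} we may take $j=0$. By \cite{Del2}, it then suffices to show that $PH$ vanishes on the fibres over $\Tt$.

Up to an affine space and a $\Gm$-torsor, such a fibre is the complement of the discriminant in $\Sym^d\Pb^1$. By \eqref{eq-PH}, its $PH$ lies in the kernel of the pullback of $H^d(\Sym^d\Pb^1,\Ff)=\wedge^d\mathbb W$ along the map $(x,E)\mapsto2x+E$ from $\Pb^1\times\Sym^{d-2}\Pb^1$. This pullback is the contraction $\wedge^d\mathbb W\to\wedge^{d-2}\mathbb W(-1)$ with the cup product pairing. The contraction with a symplectic form is injective above the middle degree, which here is $m/2-1<d$.
\end{proof}

\section{The bound on the genus is optimal}
The \emph{level} of a complex variety is the largest $\abs{a-b}$ such that the Hodge type $(a,b)$ occurs in its compactly supported cohomology.

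\begin{thm}\label{thm-opt}
Let $n\geq10$ with $n\neq12,13$. Put $\gamma=\gamma(n)$ and $\kappa=2\lfloor n/2\rfloor+2\gamma-1$, and let $g\geq\max(2,\gamma)$.
\begin{itemize}
\item[(1)] The level of $H_{g,n}$ is exactly $\kappa$.
\item[(2)] No $\Q(q)$-linear combination of $1$ and the $u_h^{\mu,\nu}$ of genus $h<\gamma$ and degree at most $n$ equals $\abs{H_{g,n}(k)}$ for almost all prime fields $k$.
\end{itemize}
\end{thm}

Since $\gamma(12)=\gamma(13)=\gamma(10)$, it follows that the bound in Theorem \ref{thm-main} cannot be lowered for any $n\geq10$.

\begin{proof}
By Chebotarev's theorem, the traces of Frobenius at almost all primes determine a virtual Galois representation. For representations coming from varieties over $\Q$, the weights and the Hodge--Tate weights determine the Hodge numbers, by \cite{Fal} and resolution of singularities. So each of our counts has a well-defined Hodge--Deligne polynomial in variables $x,y$, and $q$ corresponds to $xy$. Write this polynomial as $\sum_{i\in\Z}\Lambda_i(xy)x^i$. Then $\Lambda:=\Lambda_\kappa$ extends to a $\Q(q)$-linear map with values in $\Q(q)$, and $\Lambda(1)=0$.

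On a variety of dimension $d$, the Hodge types satisfy $0\leq a,b\leq d$. So $\Lambda$ vanishes on every summand of the cohomology if $d<\kappa$. It follows that on an irreducible variety of dimension $\kappa$ it equals $(-1)^\kappa$ times the geometric genus of a smooth projective model.

For $h\geq1$, the Deligne--Mumford stack $[\Uu_{h+1}^{m,j}/G]$ has dimension $2h-1+m+j$, and the cohomology of $\Ff$ is a summand of that of a finite cover. Put $n_0=2\lfloor n/2\rfloor=4\gamma+6+2\epsilon$, where $\epsilon\in\{0,1\}$. If $h\leq\gamma$ and $m+2j\leq n$ with $m$ even, then this dimension is at most $\kappa$. Tate twists do not change $a-b$. So Theorem \ref{thm-coh} and principle (c) show that the level of $H_{g,n}$ is at most $\kappa$.

The same dimension count, together with Section \ref{sec-nine}, shows that $\Lambda(u_h^{\mu,\nu})=0$ in two cases: if $h<\gamma$ and the degree is at most $n$, and if $h=\gamma$ and the degree is less than $n_0$. Both parts of the theorem will therefore follow once we show that $\Lambda(\abs{H_{g,n}(k)})\neq0$.

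By Theorem \ref{thm-main}, $\Lambda$ vanishes on $u_g^{\mu,\nu}$, for any $g$, if the weight is at most $n_0$ and the degree is less than $n_0$. Put $A_g=\Lambda(a_{[1^{n_0}]}|_g)$. Lemma \ref{lem-span} and \eqref{eq-count} give $A_g=n_0!\,\Lambda(u_g^{[1^{n_0}],\emptyset})$ and
$$\Lambda(\abs{H_{g,n}(k)})=\begin{cases}A_g&\text{if $n=n_0$,}\\ A_g\sum_{i=0}^{n-1}(q+1-i)&\text{if $n=n_0+1$.}\end{cases}$$
For $\gamma\geq2$, the number $-A_\gamma$ is thus the geometric genus of $H_{\gamma,n_0}$, which is nonzero by Theorem \ref{thm-forms}. For $\gamma=1$ we have $n_0=10$, and $A_1=-1$ by Lemma \ref{lem-g1}.

By \eqref{eq-unsieve}, $\Lambda(N_e^{[1^{n_0}],\emptyset})=0$ for $e\leq\gamma$. The duality pairs $e$ with $2\gamma+2+\epsilon-e$, so only $e=\gamma+1$ and $e=\gamma+1+\epsilon$ remain. Equation \eqref{eq-sieve} now gives
$$\sum_gA_gz^{g-\gamma}=A_\gamma\,\frac{(1+qz)^\epsilon(1-qz)}{(1-z)^{n_0-1}}.$$
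At $q=0$, the coefficient of $z^{g-\gamma}$ in the fraction is $\binom{g-\gamma+n_0-2}{n_0-2}$. Hence $A_g\neq0$ for all $g\geq\gamma$.
\end{proof}

\section{Appendix: Holomorphic forms}
\begin{thm}\label{thm-forms}
Let $g\geq2$, and let $n=4g+6+2\epsilon$ with $\epsilon\in\{0,1\}$. A smooth projective model of $H_{g,n}$ over $\mathbb C$ has a nonzero holomorphic form of top degree.
\end{thm}

Let $W=\{w_1,\ldots,w_{2g+2}\}$ be a set of variables. Divide further variables $x_1,\ldots,x_n$ into four sets $X_1,\ldots,X_4$ of size $g$ and a set $X_0$ of size $6+2\epsilon$.

\begin{lem}\label{lem-graph}
There is a loopless multigraph on $W\cup X_0$ with no edges inside $W$, valence $\epsilon$ on $W$ and valence $g-1$ on $X_0$. If $\epsilon=1$, it can be chosen so that any four vertices of $X_0$ span at least $t:=\lfloor g/2\rfloor-1$ edges.
\end{lem}
\begin{proof}
For $\epsilon=0$ take three disjoint edges of multiplicity $g-1$. Let $\epsilon=1$. If $t\neq1$, start on $X_0$ with two disjoint complete graphs on four vertices, with multiplicities $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$. If $t=1$, start with two triangles and an edge, all disjoint. In both cases any four vertices span at least $t$ edges, the valences are at most $g-1$, and there are at most $3g-5$ edges.

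While there are fewer than $3g-5$ edges, the total missing valence exceeds $2g+2$. So two different vertices have valence less than $g-1$, and we join them. With $3g-5$ edges the missing valence is exactly $2g+2$, and we fill it with one edge from each vertex of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-forms}]
Let $R_0$ be the product, over the edges of the graph, of the differences of their endpoints. Let $R$ be the sum of the images of $R_0$ under all permutations of $W$. Then $R\neq0$, because $(\prod w_a)^\epsilon$ has the same nonzero coefficient in every summand. Write $V$ for the Vandermonde determinant, put $y_i^2=\prod_a(x_i-w_a)$, and consider
$$\frac{R\cdot V(W)V(X_1)V(X_2)V(X_3)V(X_4)}{y_1\cdots y_n}\;dw_1\cdots dw_{2g+2}\,dx_1\cdots dx_n.$$
The coefficient is a sum of terms $\pm\prod(z-z')^{c(z,z')}$, with the product over pairs of variables. In each term $\sum_{z'}c(z,z')=-2$ for every $z$. Indeed, the sum is $\epsilon+(2g+1)-n/2$ for $z\in W$, and $(g-1)-(g+1)$ otherwise. So the form is invariant under M\"obius transformations. It is also invariant under permutations of $W$, and under a simultaneous change of sign of the $y_i$. Dividing by an invariant volume form of $\mathrm{PGL}_2$, we get a nonzero rational form $\Omega$ of top degree on $H_{g,n}$.

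Such a form is holomorphic on a smooth projective model if it is square integrable. We check this for each term on $\overline{\mathcal M}_{0,2g+2+n}$, whose boundary has normal crossings. A boundary divisor corresponds to a set $S$ of variables such that $S$ and its complement both have at least two elements. If $\xi$ is a local equation of the divisor, then the term behaves like $\xi^{\Phi(S)}d\xi/\xi$, where
$$\Phi(S)=\abs S-1+\sum_{\{z,z'\}\subset S}c(z,z')=-1-\frac12\sum_{z\in S,\,z'\notin S}c(z,z').$$
We must show that $\Phi(S)>0$. By symmetry it is enough to treat the term $R_0$, and we may replace $S$ by its complement. Let $a=\abs{S\cap W}$ and $b_i=\abs{S\cap X_i}$, and let $E$ be the number of edges of the graph inside $S$. Then
$$\Phi(S)=a-1+\binom a2+\sum_{i=1}^4\binom{b_i}2+E+\Bigl(1-\frac a2\Bigr)\sum_{i=0}^4b_i,$$
and completing squares gives
$$2\Phi(S)=\sum_{i=1}^4\Bigl(b_i-\frac{a-1}2\Bigr)^2+(a-2)(3-b_0)+2E+3.$$
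We may assume that $b_0\leq3+\epsilon$.

Suppose that $b_0\leq3$. If $a\geq2$, then $2\Phi(S)\geq3$. If $a=1$, then $2\Phi(S)\geq b_0+\sum_{i=1}^4b_i^2>0$. If $a=0$, then $\Phi(S)\geq\abs S-1>0$.

Suppose that $b_0=4$, so that $\epsilon=1$. The complement of $S$ also contains four elements of $X_0$, so we may assume that $a\leq g+1$. By Lemma \ref{lem-graph} we have $2E\geq g-3$. Hence $2\Phi(S)\geq5-a+2E\geq1$.
\end{proof}

\end{document}
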